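\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\pb}{\textup{\textsc{$C_3$-Packing-T}}}
\newcommand{\perfectpb}{\textup{\textsc{$C_3$-Perfect-Packing-T}}}
\newcommand{\mis}{\textup{\textsc{Max-IS(3)}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathrm{opt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Triangle packing in (sparse) tournaments:\\ short proofs of hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \pb{} problem one looks for as many vertex-disjoint directed triangles
as possible in a tournament. Bessy, Bougeret and Thiebaut proved that it is
\textsf{APX}-hard even on sparse tournaments, those in which some feedback arc
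set is a matching. Their proof uses a gadget on $35$ vertices and a case
analysis that brings every packing into a normal form. We prove the same
theorem with a gadget on $9$ vertices and one count of arcs. From a graph $G$
of maximum degree at most three, with $n$ vertices and $m$ edges, we build a
sparse tournament whose largest packing has exactly $2n+2m+\alpha(G)$
triangles. We also give short proofs of the other two negative results
concerning these problems: perfect triangle packing is \textsf{NP}-hard on
sparse tournaments, and \pb{} has no kernel of $\Oh(k^{2-\epsilon})$ bits
unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{abstract}

\section{Introduction and related work}

\subsection*{Tournament}

A \emph{tournament} $\T$ is a digraph with exactly one arc between any two
distinct vertices. Once its vertices are linearly ordered, an arc $yx$ with
$x<y$ is called \emph{backward}, and the other arcs are \emph{forward}. The
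order and the backward arcs determine $\T$, and we describe all our
tournaments in this way. Every directed cycle contains a backward arc, so the
backward arcs form a \emph{feedback arc set}. We call $\T$ \emph{sparse} when
one of its feedback arc sets is a matching.

A \emph{triangle} is a directed cycle of length three. A \emph{packing} is a
set of vertex-disjoint triangles, and it is \emph{perfect} when it covers every
vertex. The problem \pb{} asks for a packing of the largest possible size,
written $\opt(\T)$. The problem \perfectpb{} asks whether a perfect packing
exists.

\subsection*{Related work}

The Appendix states the standard definitions and the published results that
our proofs use.

\paragraph*{Classical complexity / approximation.}
As a special case of packing sets of size three, \pb{} can be approximated
within $\frac43+\epsilon$~\cite{Cygan}. The main theorem of Bessy, Bougeret
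and Thiebaut~\cite{BBT} is that the problem is \textsf{APX}-hard on sparse
tournaments. They reduce from \textsc{Max 2-SAT(3)}, using a variable gadget
with $35$ vertices and $14$ backward arcs. Two restructuring lemmas, each
proved by cases, then turn an arbitrary packing into one that describes an
assignment. We know of no other proof of this theorem. Davot, Isenmann, Roy
and Thiebaut~\cite{DIRT} later showed that the dual problem,
\textsc{Feedback Vertex Set}, is \textsf{NP}-hard on sparse tournaments, by
encoding the vertices and edges of a graph as backward arcs.

\paragraph*{Kernelization.}
Let $k$ be the number of triangles requested. A kernel with $\Oh(k^{3/2})$
vertices was found in~\cite{FLLSTZ}, and one with
$k^{1+\Oh(1)/\sqrt{\log k}}$ vertices in~\cite{BBTW}. Kernels of
$\Oh(k^{2-\epsilon})$ bits are excluded in~\cite{BBT}, even for perfect
packings, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. That proof follows
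the composition scheme of Dell and Marx~\cite{DM}. It relies on the analysis
of the $35$-vertex gadget, and on an instance selector with logarithmically
many levels built inside the tournament.

\subsection*{Our contributions}

Our main contribution is a short proof that \pb{} is \textsf{APX}-hard on
sparse tournaments (Theorem~\ref{thm:apx}). We reduce from independent set in
graphs of maximum degree three. Our edge gadget is the five-vertex clause
gadget of~\cite{BBT}. The new parts are the vertex gadget and the analysis.

A variable gadget must have two equally good states and must not reward any
mixture of them. A vertex gadget only has to yield one extra triangle when all
three of its ports are available. On nine vertices this is easy to enforce,
since three disjoint triangles need every vertex. This all-or-nothing
behaviour is in the spirit of the classical reduction for \textsc{Partition
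into Triangles}~\cite{GJ}. It lets us read an independent set off any packing
without modifying the packing.

The hardness of \perfectpb{} on sparse tournaments
(Corollary~\ref{cor:perfect}) then follows by the padding argument
of~\cite{BBT}. In Section~\ref{sec:kernel}, which is independent of
Section~\ref{sec:apx}, we reprove the kernel lower bound
(Theorem~\ref{thm:kernel}). There we compose the instances in a set system,
where the simple selector of~\cite{DM} applies, and pass to a tournament only
at the end. No result of~\cite{BBT} is assumed, and we do not revisit its
algorithms.

\section{Specific notations and observations}

We write $[n]=\{1,\dots,n\}$, and $\alpha(G)$ for the largest size of an
independent set of a graph $G$. The vertices of a triangle are listed from
left to right. The following fact also appears in~\cite{BBT}.

\begin{observation}\label{obs:tri}
Suppose that the backward arcs form a matching. Then the triangles are exactly
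the triples $(x,y,z)$ such that $x<y<z$ and $zx$ is a backward arc.
\end{observation}

\begin{proof}
A triangle has a backward arc $zx$. It has only one, because any two of its
arcs meet. Its other arcs $xy$ and $yz$ are thus forward, so $x<y<z$.
Conversely, if $zx$ is backward and $x<y<z$, then no other backward arc meets
$x$ or $z$, so $xy$ and $yz$ are arcs.
\end{proof}

In this situation we say that $(x,y,z)$ \emph{uses} the arc $zx$. The size of
a packing is the number of backward arcs that it uses.

\section{Approximation hardness for sparse tournaments}\label{sec:apx}

\subsection{\textsf{APX}-hardness}

\paragraph*{Definition of the reduction}
Let $G$ be an instance of \mis, that is, a graph of maximum degree at most
three in which we seek a largest independent set. Let $n$ and $m$ be its
numbers of vertices and edges.

For each vertex $v$ of $G$, create the \emph{vertex gadget}
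\[
L_v=(a_v^1,a_v^2,a_v^3,\;p_v^1,p_v^2,p_v^3,\;b_v^1,b_v^2,b_v^3)
\quad\text{with backward arcs } b_v^1a_v^1,\ b_v^2a_v^2,\ b_v^3a_v^3 .
\]
These are the three \emph{arcs of $v$}. The vertices $p_v^i$ are the
\emph{ports} of $v$. Give each edge $e$ incident with $v$ its own port of $v$,
and call it $p_{e,v}$.

For each edge $e=uv$ of $G$, create the \emph{edge gadget}
\[
K_e=(z_e,\;c_e,\;q_{e,u},\;q_{e,v},\;d_e)
\quad\text{with backward arcs } d_ec_e,\ q_{e,u}p_{e,u},\ q_{e,v}p_{e,v}.
\]
These are the three \emph{arcs of $e$}. The last two are its \emph{links}.

The tournament $\T_G$ consists of the vertex gadgets, one after another,
followed by the edge gadgets, one after another (Figure~\ref{fig:gadgets}). It
has no other backward arcs. The backward arcs are pairwise disjoint, so $\T_G$
is sparse and Observation~\ref{obs:tri} applies.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,>=stealth,
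  v/.style={circle,draw,inner sep=0pt,minimum size=7mm,font=\scriptsize}]
\foreach \i in {1,2,3}{
  \node[v] (a\i) at (\i,0) {$a_v^{\i}$};
  \node[v,fill=black!12] (p\i) at (\i+3,0) {$p_v^{\i}$};
  \node[v] (b\i) at (\i+6,0) {$b_v^{\i}$};
  \draw[->] (b\i) to[bend right=45] (a\i);
}
\node at (10.25,0) {$\cdots$};
\node[v] (z) at (11.5,0) {$z_e$};
\node[v] (c) at (12.5,0) {$c_e$};
\node[v] (qu) at (13.5,0) {$q_{e,u}$};
\node[v] (qv) at (14.5,0) {$q_{e,v}$};
\node[v] (d) at (15.5,0) {$d_e$};
\draw[->] (d) to[bend right=55] (c);
\draw[->] (qv) to[out=-120,in=-60,looseness=0.4] (p3);
\end{tikzpicture}
\caption{The gadgets $L_v$ and $K_e$ for $e=uv$, with $p_{e,v}=p_v^3$. The
ports are shaded. The link from $q_{e,u}$ to $L_u$ is not drawn.}
\label{fig:gadgets}
\end{figure}

\paragraph*{Proof of the $L$-reduction}

\begin{lemma}\label{lem:main}
We have $\opt(\T_G)=2n+2m+\alpha(G)$. Moreover, from any packing $S$ of $\T_G$
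one can compute in polynomial time an independent set of $G$ with at least
$|S|-2n-2m$ vertices.
\end{lemma}

\begin{proof}
Let $I$ be an independent set of $G$. Take the following triangles.
\begin{itemize}
\item For $v\in I$, take $(a_v^i,p_v^i,b_v^i)$ for $i=1,2,3$.
\item For $v\notin I$, take $(a_v^1,a_v^2,b_v^1)$ and $(a_v^3,b_v^2,b_v^3)$.
These avoid the ports of $v$.
\item For each edge $e$, write $e=uv$ with $u\notin I$, and take
$(p_{e,u},z_e,q_{e,u})$ and $(c_e,q_{e,v},d_e)$.
\end{itemize}
They are disjoint, so $\opt(\T_G)\ge 2n+2m+|I|$.

Conversely, let $S$ be any packing. Let $W$ be the set of vertices $v$ of $G$
such that $S$ uses all three arcs of $v$, and let $m_W$ be the number of edges
of $G[W]$. Then $S$ uses at most $2n+|W|$ arcs of vertices. Now consider an
edge $e=uv$.
\begin{itemize}
\item \emph{At most two arcs of $e$ are used.} Indeed, a triangle using
$d_ec_e$ has $q_{e,u}$ or $q_{e,v}$ as its middle vertex, and the link at that
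vertex is then unused.
\item \emph{If $u,v\in W$, at most one arc of $e$ is used.} Indeed, the three
triangles using the arcs of $v$ lie inside $L_v$, so they cover its nine
vertices. Hence the link at $p_{e,v}$ is unused. The same holds for $u$.
\end{itemize}
So $S$ uses at most $2m-m_W$ arcs of edges, and
\[
|S|\le 2n+2m+|W|-m_W .
\]
Deleting from $W$ one end of each edge of $G[W]$ leaves an independent set of
size at least $|W|-m_W\ge|S|-2n-2m$. In particular,
$\opt(\T_G)\le 2n+2m+\alpha(G)$.
\end{proof}

\begin{theorem}\label{thm:apx}
\pb{} is \textsf{APX}-hard on sparse tournaments, even when an order whose
backward arcs form a matching is given. In particular, it has no
\textsf{PTAS} on these instances unless $\mathsf{P}=\mathsf{NP}$.
\end{theorem}

\begin{proof}
As $G$ has maximum degree at most three, we have $2m\le 3n$, and the greedy
algorithm gives $\alpha(G)\ge n/4$. By Lemma~\ref{lem:main},
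\[
\opt(\T_G)\le 5n+\alpha(G)\le 21\,\alpha(G).
\]
The same lemma turns any packing $S$ into an independent set $I$ with
\[
\alpha(G)-|I|\le\opt(\T_G)-|S| .
\]
Thus $G\mapsto\T_G$ is an $L$-reduction with constants $21$ and $1$ from \mis,
which is \textsf{APX}-hard~\cite{AK}.
\end{proof}

The change of source problem conceals no work. Given an instance of
\textsc{Max 2-SAT(3)}, the problem used in~\cite{BBT}, apply the textbook
reduction: create a vertex for each occurrence of a literal, and join two
occurrences if they are in the same clause or are negations of each other.
This graph has maximum degree at most three. An independent set of size $k$
gives an assignment satisfying at least $k$ clauses, and conversely.

\subsection{Two consequences}

\begin{corollary}\label{cor:ratio}
For every constant $\rho$ with $1\le\rho<1995/1994$, it is \textsf{NP}-hard to
approximate \pb{} within $\rho$ on sparse tournaments.
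\end{corollary}

\begin{proof}
By the last two displayed inequalities, a packing of size at least
$\opt(\T_G)/\rho$ gives an independent set of size at least
$(1-\delta)\alpha(G)$, where $\delta=21(1-1/\rho)<1/95$. This approximates
\mis{} within a constant smaller than $95/94$, which is
\textsf{NP}-hard~\cite{CC}.
\end{proof}

\begin{corollary}\label{cor:perfect}
\perfectpb{} is \textsf{NP}-hard on sparse tournaments.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:main}, it is \textsf{NP}-hard to decide, given $G$ and
$k\ge0$, whether $\opt(\T_G)\ge k$. Put $h=|V(\T_G)|-3k$. If $h<0$ the answer
is no. Otherwise pad $\T_G$ as in~\cite{BBT}: add vertices $x_1,\dots,x_h$ on
its left, vertices $y_1,\dots,y_h$ on its right, and the backward arcs
$y_ix_i$. The backward arcs still form a matching, and there are now $3(k+h)$
vertices.

A packing of $k$ triangles in $\T_G$ leaves $h$ vertices $w_1,\dots,w_h$ of
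$\T_G$ uncovered, and the triangles $(x_i,w_i,y_i)$ make it perfect.
Conversely, at most $h$ of the $k+h$ triangles of a perfect packing use a new
arc. The others lie inside $\T_G$ by Observation~\ref{obs:tri}.
\end{proof}

\section{Kernelization}\label{sec:kernel}

We give an OR-cross-composition from \textsc{3-Dimensional Matching} into
\perfectpb. It passes through a covering problem that tournaments can express
with few vertices.

\paragraph*{From lists to tournaments}
A \emph{list system} consists of a finite set $U$ and \emph{rules}
$(A_j^1,A_j^2,A_j^3)$ for $j\in[r]$, where each \emph{list} $A_j^i$ is a subset
of $U$. An \emph{exact cover} selects a set of rules and picks one element from
each of the three lists of every selected rule, so that each element of $U$ is
picked exactly once.

In the next lemma, a block of vertices meeting no backward arc forces the
shape of the triangles. This device comes from~\cite{BBT}.

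\begin{lemma}\label{lem:lists}
From a list system one can build in polynomial time a tournament on $3r+2|U|$
vertices that has a perfect packing if and only if the system has an exact
cover.
\end{lemma}

\begin{proof}
Order the vertices as $R_1,\dots,R_r,M,U$, where
$R_j=(\ell_j^1,\ell_j^2,\ell_j^3)$ and $|M|=|U|$. The backward arcs are
$\ell_j^3\ell_j^1$ for all $j$, and $u\ell_j^i$ for all $i$, $j$ and
$u\in A_j^i$. The only triangles inside $R_1\cup\dots\cup R_r$ are the $R_j$
themselves. A vertex $w\in M$ meets no backward arc, so a triangle through $w$
consists of $w$ and a backward arc passing over it. These triangles are
therefore exactly the $(\ell_j^i,w,u)$ with $u\in A_j^i$.

Given an exact cover, take the triangle $R_j$ for each unselected rule $j$.
Whenever $u$ is picked from $A_j^i$, take $(\ell_j^i,w,u)$ with a fresh
$w\in M$. This is a perfect packing.

Conversely, a perfect packing has $|M|=|U|$ triangles of the form
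$(\ell_j^i,w,u)$, and they cover $M\cup U$. All its other triangles are among
the $R_j$. Select the rules $j$ such that $R_j$ is not in the packing. Each
vertex $\ell_j^i$ of such a rule lies in a triangle $(\ell_j^i,w,u)$ of the
packing, and picking this $u$ from $A_j^i$ gives an exact cover.
\end{proof}

\paragraph*{Definition of the instance selector}
The following selector is due to Dell and Marx~\cite{DM}. We include its proof.

\begin{lemma}\label{lem:selector}
Let $X_1,\dots,X_g$ be disjoint sets of size $s\ge1$, with union $X$. One can
build in polynomial time a set $Z$ of $2s(g-1)$ new elements and $2s(g-1)$
triples of elements of $X\cup Z$ with the following property. Every family of
disjoint triples among these that covers $Z$ has union $(X\cup Z)\setminus X_p$
for some $p\in[g]$, and every $p\in[g]$ arises in this way.
\end{lemma}

\begin{proof}
Write $X_h=\{x_h^i:i\in\mathbb{Z}_s\}$. For $h\in[g-1]$ and
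$i\in\mathbb{Z}_s$, create elements $y_h^i$ and $z_h^i$, a \emph{left} triple
$\{x_h^i,y_h^i,z_h^i\}$, and a \emph{right} triple
$\{x_{h+1}^i,z_h^i,y_h^{i+1}\}$.

Consider a disjoint family covering $Z$, and fix $h$. If $z_h^i$ is covered by
its right triple, then $y_h^{i+1}$ is taken, so $z_h^{i+1}$ is also covered by
its right triple. Hence the triples of index $h$ in the family are either all
the left ones or all the right ones. Within $X$ they cover exactly $X_h$ or
exactly $X_{h+1}$. The $g-1$ values of $h$ thus cover $g-1$ distinct sets and
leave one untouched. To leave $X_p$, take the left triples for $h<p$ and the
right triples for $h\ge p$.
\end{proof}

\paragraph*{Definition of the reduction}
Take $t$ instances of \textsc{3-Dimensional Matching} with the same value of
$n$. Put $g=\lceil\sqrt t\,\rceil$. After repeating some instances, we may
index them as $E_{p,q}\subseteq[n]^3$ with $p,q\in[g]$. Create disjoint sets
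\[
X_p=\{a_p^i,b_p^i:i\in[n]\}\quad(p\in[g]),\qquad
Y_q=\{c_q^k:k\in[n]\}\quad(q\in[g]).
\]
Apply Lemma~\ref{lem:selector} to $X_1,\dots,X_g$, and separately to
$Y_1,\dots,Y_g$. Let $U$ be the set of all the elements created. Each triple
$\{x,y,z\}$ of a selector gives a \emph{selector rule} $(\{x\},\{y\},\{z\})$.
For each $p\in[g]$ and $i,j\in[n]$, add the \emph{main rule}
\[
\bigl(\{a_p^i\},\ \{b_p^j\},\
\{c_q^k: q\in[g],\ k\in[n],\ (i,j,k)\in E_{p,q}\}\bigr).
\]
This list system has $\Oh(gn)$ elements and $\Oh(gn^2)$ rules.

\paragraph*{Proof of the composition}

\begin{lemma}\label{lem:or}
The list system has an exact cover if and only if some $E_{p,q}$ contains a
perfect matching.
\end{lemma}

\begin{proof}
The new elements of a selector occur only in the rules of that selector. By
Lemma~\ref{lem:selector}, the selector rules of an exact cover therefore leave
exactly a set $X_p\cup Y_q$ to the main rules. Each selected main rule then
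picks $a_p^i,b_p^j,c_q^k$ for some $(i,j,k)\in E_{p,q}$. As these picks
partition $X_p\cup Y_q$, the triples $(i,j,k)$ form a perfect matching.

Conversely, the triples $(i,j,k)$ of a perfect matching of $E_{p,q}$ have
distinct pairs $(i,j)$. So distinct main rules can pick $a_p^i,b_p^j,c_q^k$,
and they cover $X_p\cup Y_q$ exactly. By Lemma~\ref{lem:selector}, selector
rules can cover exactly the rest of $U$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Let $\epsilon>0$ and assume that $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.
Then \perfectpb, parameterized by the number $N$ of vertices, has no
generalized kernel of $\Oh(N^{2-\epsilon})$ bits. Consequently \pb,
parameterized by the number $k$ of triangles, has no generalized kernel of
$\Oh(k^{2-\epsilon})$ bits.
\end{theorem}

\begin{proof}
Call two instances of \textsc{3-Dimensional Matching} equivalent when they
have the same $n$. Malformed strings form one more class, on which we output a
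fixed negative instance. From $t$ equivalent instances,
Lemmas~\ref{lem:or} and~\ref{lem:lists} produce in polynomial time a
tournament with $N=\Oh(\sqrt t\,n^2)$ vertices. It has a perfect packing if and
only if one of the instances is positive. Theorem~\ref{thm:compo} gives the
first statement. The second follows by taking $k=\lceil N/3\rceil$.
\end{proof}

\section{Conclusion and open questions}

The \textsf{APX}-hardness of triangle packing in sparse tournaments comes down
to the identity $\opt(\T_G)=2n+2m+\alpha(G)$. We made no attempt to optimize
the constant in Corollary~\ref{cor:ratio}. It is far from the ratio
$\frac43+\epsilon$ of~\cite{Cygan}, and it would be interesting to narrow this
gap for sparse tournaments.

Theorem~\ref{thm:kernel} bounds the number of bits of a kernel. It does not
exclude a kernel with $\Oh(k)$ vertices for general tournaments, whose
existence was asked about in~\cite{BBT,FLLSTZ}.

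\appendix

\section{Definitions}

\paragraph*{Approximation}
An algorithm approximates a maximization problem \emph{within} $\rho$ if it
always returns a solution of value at least $\opt/\rho$. A \textsf{PTAS} does
so in polynomial time for each fixed $\rho>1$. An \emph{$L$-reduction}~\cite{PY}
between maximization problems, with constants $\lambda,\mu>0$, is a pair of
polynomial-time maps. The first sends an instance $x$ to an instance $x'$ with
$\opt(x')\le\lambda\,\opt(x)$. The second sends any solution of $x'$ of value
$s'$ to a solution of $x$ of value $s$ with $\opt(x)-s\le\mu(\opt(x')-s')$.
Such a reduction transfers \textsf{APX}-hardness, and an \textsf{APX}-hard
problem has no \textsf{PTAS} unless $\mathsf{P}=\mathsf{NP}$.

\paragraph*{Parameterized complexity}
A \emph{generalized kernel} of $f(k)$ bits is a polynomial-time algorithm that
maps each instance with parameter $k$ to an equivalent instance of some fixed
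problem, written with at most $f(k)$ bits. Ordinary kernels are a special case.
An equivalence relation on strings is \emph{polynomial} if it can be tested in
polynomial time and the strings of length at most $s$ meet only polynomially
many classes in $s$.

\begin{theorem}[\cite{BJK}, building on~\cite{DvM}]\label{thm:compo}
Let $A$ be an \textsf{NP}-hard language and $Q$ a parameterized problem, and
fix a polynomial equivalence relation. Suppose that a polynomial-time
algorithm maps any $t$ equivalent strings of length at most $s$ to an instance
of $Q$ with parameter at most $\sqrt t\cdot\mathrm{poly}(s)$, which is positive
if and only if one of the strings belongs to $A$. If $Q$ has a generalized
kernel of $\Oh(k^{2-\epsilon})$ bits for some $\epsilon>0$, then
$\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{theorem}

Such an algorithm is called an \emph{OR-cross-composition} of cost $\sqrt t$.

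\section{Problems}

\paragraph*{3-Dimensional Matching.}
The input is an integer $n\ge1$, in unary, and a set $E\subseteq[n]^3$. A
\emph{matching} is a subset of $E$ in which any two triples differ in every
coordinate. It is \emph{perfect} if it has $n$ triples. Deciding whether a
perfect matching exists is \textsf{NP}-hard~\cite{GJ}.

\paragraph*{Max-IS(3).}
The input is a graph of maximum degree at most three, and the goal is a largest
independent set. This problem is \textsf{NP}-hard~\cite{GJ} and
\textsf{APX}-hard~\cite{AK}. It is also \textsf{NP}-hard to approximate within
any constant smaller than $95/94$. Indeed, \cite{CC} proves this bound for
maximum three-dimensional matching when every element lies in exactly two
triples, and the intersection graph of the triples then has maximum degree at
most three. Only Corollary~\ref{cor:ratio} uses this explicit bound.

\paragraph*{Max 2-SAT(3).}
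The input is a set of clauses of two literals in which each variable occurs at
most three times. The goal is an assignment satisfying as many clauses as
possible.

\end{document}
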